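\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gr}{\mathbb{G}_{\geq 0}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The topology of Wilson loop diagrams: positroid cells, primitive majors, and the braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

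\begin{document}
\maketitle

\begin{abstract}
The admissible Wilson loop diagrams with $k$ propagators on $n$ vertices span a complex $\cW(k,n)$ of positroid cells. For $k\geq2$ its homology has previously been computed only when $(k,n)=(2,6)$. We show that for every $k$ and every $n\geq 2k+3$ the gluing of these cells is governed by the braid group $B_{k+1}$. Fixing suitable spinor variables cuts out a copy of Thurston's space of primitive majors, which is a $K(B_{k+1},1)$. Collapsing the cells on which an edge of the Wilson loop degenerates gives a space homotopy equivalent to $S^{2k}\wedge K(B_{k+1},1)_+$. As consequences, we determine exactly when the cells can be weighted so that their nondegenerate boundaries cancel, and we show that $\cW(2,n)$ has the integral homology of $S^5$ for all $n\geq7$.
\end{abstract}

\section{Introduction}

The tree level $N^kMHV$ amplitude of $n$ particles in planar SYM $N=4$ theory is a sum over the admissible Wilson loop diagrams with $k$ propagators and $n$ vertices. Each diagram determines a positroid cell of the nonnegative Grassmannian $\Gr(k,n)$, and the closures of these cells form a CW complex $\cW(k,n)$. This paper is about the topology of that complex.

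The individual cells are well understood. Agarwala and Marin-Amat \cite{AMA} proved that admissible diagrams define positroids. Agarwala, Fryer and Yeats \cite{AFY1} identified the diagrams with dissections of a polygon, and showed that two diagrams give the same cell exactly when they differ by retriangulation. Every cell has dimension $3k$ \cite{AFY2,Marcott}. What has been missing is a global description of how the cells fit together. This problem is taken up in \cite{AF} and is noted as unresolved in the introduction of \cite{AFY1}.

For the other standard expansion of the amplitude there is now such a description. The BCFW cells tile the amplituhedron \cite{AT,ELT}, and the amplituhedron is a closed ball \cite{Lam}. Much less is known for Wilson loop diagrams. Their spurious poles cancel, sometimes among three diagrams at once \cite{HS,AM2}. Heslop and Stewart \cite{HS} showed that beyond $k=1$ the $4k$-dimensional regions attached to the diagrams cannot be glued without leaving spurious boundaries, and Agarwala and Marcott \cite{AM1} studied a related failure of orientability. Agarwala, Delaney and Yeats \cite{ADY} gave a graphical calculus for the boundaries of the cells, which is complete for at most two propagators. The complex $\cW(1,n)$ is the boundary of a cyclic polytope. For $k\geq2$ the only homology computation we know of is that of Agarwala and Fryer \cite{AF}, who found that $\cW(2,6)$ has the real homology of $S^5$.

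We prove two main theorems, valid for all $k\geq1$ and $n\geq2k+3$. The first (Theorem~\ref{thm:slice}) concerns the points of $\cW(k,n)$ orthogonal to a fixed, sufficiently evenly spread configuration of spinors. These form a space homeomorphic to the space of primitive majors of degree $k+1$, which Thurston \cite{Thurston} introduced in complex dynamics and which is a classifying space for the braid group $B_{k+1}$. The second (Theorem~\ref{thm:main}) is global. Let $\cD$ be the union of the positroid cells that force two consecutive twistors to be proportional, so that an edge of the Wilson loop degenerates. Then
\[
\cW(k,n)\big/\big(\cW(k,n)\cap\cD\big)\ \simeq\ S^{2k}\wedge K(B_{k+1},1)_+ .
\]
Thus the cellular chain complex formed by the Wilson loop cells and all their nondegenerate boundaries, in every codimension, computes the homology of the braid group. In particular, for $k\geq2$ no nonzero integer weighting of the cells cancels their nondegenerate boundaries, while a weighting modulo a prime $p$ does so exactly when $k+1=2p^r$ (Corollary~\ref{cor:homology}). We also extend the computation of Agarwala and Fryer to every $n\geq7$ (Corollary~\ref{cor:k2}). For $k\geq3$ we do not determine the homology of $\cW(k,n)$ before the degenerate cells are collapsed.

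The link with braids arises as follows. The spinors attached to a point of $\cW(k,n)\setminus\cD$ wind $k+1$ times around the real projective line. Each propagator joins two points of the Wilson loop with the same image under this covering, and a noncrossing system of $k$ such chords is a primitive major. Different majors can give the same point of the Grassmannian, for instance through the retriangulations of \cite{AFY1}. The main work is to show that these coincidences are invisible to cohomology.

\subsection{Roadmap}

Section~\ref{sec:background} collects the background on diagrams (Subsection~\ref{sec:wld}), primitive majors (Subsection~\ref{sec:pm}), and compactly supported cohomology (Subsection~\ref{sec:hc}).

Section~\ref{sec:param} parametrizes the nondegenerate part of $\cW(k,n)$ by majors. The parametrization is built in Subsection~\ref{sec:plane} and shown to be onto in Subsection~\ref{sec:onto}. Subsection~\ref{sec:slice} contains the key estimate on its failure to be injective (Lemma~\ref{lem:key}), from which Theorem~\ref{thm:slice} follows.

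Section~\ref{sec:global} uses the same estimate to prove Theorem~\ref{thm:main} in Subsection~\ref{sec:descent}. The consequences are drawn in Subsection~\ref{sec:conseq}.

\section{Background}\label{sec:background}

This section fixes notation and records the results that we import. Throughout, $k\geq1$, $n\geq k+4$, and $d=k+1$. Elements of $[n]$ are taken modulo $n$, and $\R^U$ is the space of vectors in $\R^n$ supported on $U\subseteq[n]$.

\subsection{Wilson loop diagrams and their cells}\label{sec:wld}

A Wilson loop has vertices $1,\dots,n$, and its $i$th edge joins $i$ to $i+1$. A \emph{propagator} is an unordered pair $p=(i,j)$ of distinct edges. Its \emph{support} is $V(p)=\{i,i+1,j,j+1\}$, and $V(P)$ denotes the union of the supports of a set $P$ of propagators.

Following \cite[Section 3.1]{AFY1}, we view the edges of the loop as the corners of a convex $n$-gon. An \emph{admissible diagram} $W=(\cP,[n])$ is then the same thing as a dissection $\tau(W)$ of this polygon by a set $\cP$ of $k$ noncrossing diagonals. In particular,
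\begin{equation}\label{eq:density}
|V(P)|\geq|P|+3\quad\text{for every nonempty set $P$ of noncrossing diagonals.}
\end{equation}

Points of $\Gr=\Gr(k,n)$ are $k$-planes $C\subseteq\R^n$. The \emph{bases} of $C$ are the sets $I$ whose Pl\"ucker coordinate $\Delta_I(C)$ is nonzero. The positroid cells make $\Gr$ a regular CW complex homeomorphic to a ball \cite{Postnikov,GKL1,GKL2}. A point lies in the closure of a cell if and only if each of its bases is a basis of that cell.

A \emph{transversal} of a multiset of propagators is a set obtained by choosing distinct vertices, one from each support. The transversals of an admissible diagram $W$ are the bases of a generic matrix whose rows have the supports $V(p)$, $p\in\cP$. They form a positroid \cite{AMA}, whose cell we denote by $\Sigma(W)$.

\begin{dfn}
The \emph{Wilson loop complex} $\cW=\cW(k,n)$ is the union of the closures of the cells $\Sigma(W)$. A point $C\in\Gr$ is \emph{degenerate} if it contains a nonzero vector supported on some edge $\{i,i+1\}$, or equivalently if some edge meets every basis of $C$. The degenerate points form a subcomplex $\cD\subseteq\Gr$. We write $\Gr^\circ=\Gr\setminus\cD$ and $\cW^\circ=\cW\setminus\cD$.
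\end{dfn}

The vectors of $C$ are linear relations among the twistors at the vertices of the loop. A degenerate $C$ therefore makes the two ends of an edge proportional.

\begin{eg}\label{eg:k1}
By Gale's evenness condition, $\cW(1,n)$ is the boundary of the cyclic $4$-polytope with $n$ vertices. Here $\cD$ is the circle formed by the edges $\{i,i+1\}$, so $\cW/\cD\simeq S^2\vee S^3$.
\end{eg}

We need two facts about these cells.

\begin{lem}\label{lem:short}
Let $W=(\cP,[n])$ be admissible and $C\in\Sigma(W)$.
\begin{enumerate}
\item Every nonzero vector of $C$ has at least four nonzero entries. In particular $C\in\cW^\circ$.
\item If $p\in\cP$, then $C\cap\R^{V(p)}$ is a line.
\item If $q\notin\cP$ is a diagonal crossing no member of $\cP$, then $C\cap\R^{V(q)}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The defect form of Hall's theorem gives
\[
\dim(C\cap\R^U)=k-\operatorname{rk}([n]\setminus U)=\max_{P\subseteq\cP}\big(|P|-|V(P)\setminus U|\big).
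\]
By \eqref{eq:density} this is at most $\max(0,|U|-3)$. That proves item 1, and taking $P=\{p\}$ then proves item 2. For item 3, applying \eqref{eq:density} to $P\cup\{q\}$ gives $|V(P)\setminus V(q)|\geq|P|$.
\end{proof}

The second fact uses the uniformity of exact subdiagrams, as in \cite[Section 3.2]{AFY1}.

\begin{lem}\label{lem:replace}
Let $\cQ$ be a multiset of $k$ pairwise noncrossing sides and diagonals of the $n$-gon. If every basis of $C\in\Gr$ is a transversal of $\cQ$, then $C\in\cW$.
\end{lem}

\begin{proof}
Let $\cP_0$ be the set of distinct diagonals in $\cQ$. If $|\cP_0|=k$ we are done. Otherwise some $e\in\cQ$ is a side or an extra copy of a diagonal. It suffices to replace $e$ by a new diagonal without creating a crossing or losing a transversal.

Since $k\leq n-4$, the dissection by $\cP_0$ has a face that is not a triangle. Start at a face bordered by $e$ and follow a path of adjacent faces until first reaching such a face $F$. Let $e'$ be the side through which we enter $F$, with $e'=e$ if we start in $F$. Choose a diagonal $q$ of $F$ that cuts off a triangle with side $e'$. This triangle and those on the path form a triangulated polygon $T$ having $e$ among its edges.

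Let $P$ be the set of edges of $T$ that are diagonals of the $n$-gon, so $q\in P\subseteq\cP_0\cup\{q\}$. As $|P|\leq k$, the polygon $T$ is not the whole $n$-gon. Suppose its $r$ corners form $c$ cyclic intervals. Then $r-c$ of its $2r-3$ edges are sides of the $n$-gon, so $|P|=r+c-3$. Let $U$ be the union of the sets $\{i,i+1\}$ over the corners $i$ of $T$. It has $r+c=|P|+3$ elements and contains $V(P)$ and $V(e)$. By \eqref{eq:density} and Hall's theorem, every $|P|$-subset of $U$ is a transversal of $P$. This applies to the vertices that a transversal of $\cQ$ assigns to $e$ and to $P\setminus\{q\}$. Hence we may replace $e$ by $q$.
\end{proof}

\subsection{Primitive majors}\label{sec:pm}

Let $\T=\R/d\Z$, viewed as the boundary of a disc.

\begin{dfn}
A \emph{leaf} is a chord joining two distinct points of $\T$ that differ by an integer. A \emph{portrait} is a list of $k$ distinct noncrossing leaves, which may share endpoints but contain no cycle. A \emph{primitive major}, or simply \emph{major}, is the equivalence relation on $\T$ generated by a portrait. A \emph{leaf of a major} joins any two distinct equivalent points. The set of majors is denoted $\PM(d)$.
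\end{dfn}

A portrait cuts the disc into $d$ parts. Since there is no cycle, each part meets $\T$ in arcs of positive total length. This length is an integer, so it equals $1$. Taking the arcs half-open, of the form $[\alpha,\beta)$, we obtain a partition of $\T$ into $d$ \emph{regions}. Each region maps bijectively onto $\R/\Z$, because each of its arcs begins at a point congruent modulo $1$ to the end of the previous one.

The space of portraits is compact. Indeed, if some noncrossing leaves form a cycle or a repeated pair, then they cut off arcs whose integer lengths sum to $d$. Any nearby leaves must then cross, or else form a cycle or a repeated pair as well. We give $\PM(d)$ the quotient topology. Thurston's metric on $\PM(d)$ varies continuously with the portraits, so by compactness it defines the same topology.

Majors with $2k$ distinct endpoints are dense. To see this, represent a class $s_0<\dots<s_r$ by the leaves $\{s_0,s_j\}$, and rotate the $j$th of these forward by $(r-j)\varepsilon$.

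\begin{thm}[{\cite[Section 3]{Thurston}, \cite{Brady,DM}}]\label{thm:thurston}
The space $\PM(d)$ is homeomorphic to the dual braid complex, a finite CW complex of dimension $d-1$. It is a $K(B_d,1)$, where $B_d$ is the braid group on $d$ strands.
\end{thm}

\begin{eg}\label{eg:pm3}
The space $\PM(2)$ is the circle of diameters. The space $\PM(3)$ is a M\"obius band of pairs of leaves, whose boundary wraps three times around the circle of inscribed equilateral triangles.
\end{eg}

\subsection{Cohomology with compact supports}\label{sec:hc}

We write $H_c^*$ for integral sheaf cohomology with compact supports. Let $f\colon Y\to X$ be a continuous map of locally compact Hausdorff spaces. We use two standard consequences of base change \cite[Chapter II]{KS}. If every fibre of $f$ has $H_c^*=0$, then $H_c^*(Y)=0$. If $f$ is proper with contractible fibres, then it induces an isomorphism on $H_c^*$. We also use the following form of cohomological descent.

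\begin{lem}\label{lem:descent}
Let $f\colon Y\to X$ be a proper surjection, and let $Y_p$ be the $(p+1)$-fold fibre product of $Y$ over $X$. If the complement of the diagonal $Y\subseteq Y_p$ has $H_c^*=0$ for every $p\geq1$, then $f^*\colon H_c^*(X)\to H_c^*(Y)$ is an isomorphism.
\end{lem}

\begin{proof}
Descent for proper surjections \cite[Section 5.3]{Deligne}, applied to the one-point compactifications, gives a spectral sequence $E_1^{p,q}=H_c^q(Y_p)\Rightarrow H_c^{p+q}(X)$. By hypothesis, the diagonal map from the constant simplicial space $Y$ induces an isomorphism on $E_1$.
\end{proof}

\section{Primitive majors and the Wilson loop complex}\label{sec:param}

In this section we attach a point of $\cW^\circ$ to a major and a configuration of spinors, and show that every point of $\cW^\circ$ arises in this way. We then examine when two majors give the same point.

\subsection{The plane of a major}\label{sec:plane}

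\begin{dfn}
Let $\Theta$ be the set of sequences $0=\theta_1<\dots<\theta_n<\theta_{n+1}=d$ with $\theta_{a+1}-\theta_a<1$ for all $a$. It is a nonempty open convex subset of $\R^{n-1}$. We call the points $\theta_a\in\T$ the \emph{cuts}, and $[\theta_a,\theta_{a+1}]$ the \emph{arc} of edge $a$.

A \emph{spinor configuration} with angles $\theta\in\Theta$ is a vector $z\in\mathbb{C}^n$ with $z_a=r_ae^{\ii\pi\theta_a}$ and $r_a>0$. We write $C\perp z$ if $v\cdot z=\sum_av_az_a$ vanishes for all $v\in C$, and we put $\cW_z=\{C\in\cW: C\perp z\}$.
\end{dfn}

Consecutive $z_a$ are linearly independent over $\R$, so a plane $C\perp z$ is never degenerate. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and put $e_{n+1}=(-1)^de_1$, $z_{n+1}=(-1)^dz_1$ and $r_{n+1}=r_1$. Define $\gamma\colon\R\to\R^n$ by $\gamma(s+d)=(-1)^d\gamma(s)$ and
\[
\gamma(s)=\frac{\sin\pi(\theta_{a+1}-s)\,e_a/r_a+\sin\pi(s-\theta_a)\,e_{a+1}/r_{a+1}}{\sin\pi(\theta_{a+1}-\theta_a)},\qquad\theta_a\leq s\leq\theta_{a+1}.
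\]
On the arc of edge $a$, this is the unique vector supported on that edge with $\gamma(s)\cdot z=e^{\ii\pi s}$.

\begin{dfn}
For a leaf $\ell$ with endpoints lifted to $s<t<s+d$, put
\[
v_\ell=\gamma(s)-(-1)^{t-s}\gamma(t).
\]
For a major $m$, let $C(m,z)$ be the span of the vectors $v_\ell$ over the leaves $\ell$ of $m$.
\end{dfn}

The choice of lift changes $v_\ell$ only by a sign, and $v_\ell\cdot z=0$. By telescoping, the $k$ leaves of any portrait of $m$ already span $C(m,z)$.

It is convenient to study $C(m,z)$ through a space of functions. In this subsection and in Subsection~\ref{sec:slice}, \emph{function} means a continuous, piecewise smooth $\varphi\colon\R\to\R$ with $\varphi(y+d)=(-1)^d\varphi(y)$. A \emph{sinusoid} is a linear combination of $\cos\pi y$ and $\sin\pi y$. For a leaf $\ell$ as above, put
\[
g_\ell(y)=\sin\pi(y-s),\qquad
\psi_\ell(y)=\begin{cases}g_\ell(y)&\text{if }y\in[s,t]+d\Z,\\0&\text{otherwise.}\end{cases}
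\]
Let $\cS(m)$ be the span of the sinusoids and the $\psi_\ell$ for the leaves $\ell$ of $m$. Again the leaves of a portrait suffice. Consequently each $\varphi\in\cS(m)$ agrees with a single sinusoid on each region of $m$.

The derivative of $\psi_\ell$ jumps exactly at the ends of $\ell$. If a set of leaves has no cycle, then any nontrivial combination of their functions has such a jump at a vertex of degree one, so these functions are independent modulo sinusoids. It follows that $\dim\cS(m)=k+2$, and that $\psi_\ell\in\cS(m)$ only if $\ell$ is a leaf of $m$.

\begin{lem}\label{lem:linear}
Let $z$ be a spinor configuration and let $m,m'$ be majors.
\begin{enumerate}
\item An element of $\cS(m)$ is determined by its values at the cuts.
\item The plane $C(m,z)$ has dimension $k$ and depends continuously on $(m,z)$.
\item $C(m,z)=C(m',z)$ if and only if, for each leaf $\ell$ of $m'$, some $\varphi_\ell\in\cS(m)$ agrees with $\psi_\ell$ at the cuts.
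\end{enumerate}
\end{lem}

\begin{proof}
Put $\langle\varphi,\chi\rangle=\frac1\pi\int_0^d(\pi^2\varphi\chi-\varphi'\chi')$. Integration by parts shows that sinusoids pair to zero with every function, and that
\begin{equation}\label{eq:pairing}
\langle\psi_\ell,\chi\rangle=\chi(s)-(-1)^{t-s}\chi(t).
\end{equation}
If $\ell'$ does not cross $\ell$, then $\psi_{\ell'}$ agrees with one and the same sinusoid at $s$ and $t$, so $\langle\psi_\ell,\psi_{\ell'}\rangle=0$. Hence $\langle\varphi,\varphi\rangle=0$ for all $\varphi\in\cS(m)$. On the other hand, every arc has length less than $1$. So if $\varphi\neq0$ vanishes at the cuts, Wirtinger's inequality on each arc gives $\langle\varphi,\varphi\rangle<0$. This proves item 1.

For a function $\varphi$, define $J\varphi\in\R^n$ by $u\cdot J\varphi=\langle\varphi,u\cdot\gamma\rangle$ for all $u\in\R^n$. Then $J$ kills sinusoids, and $J\psi_\ell=v_\ell$ by \eqref{eq:pairing}. Thus $J\cS(m)=C(m,z)$.

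The functions $u\cdot\gamma$ are sinusoids on each arc and take arbitrary values at the cuts. Integrating by parts on each arc, we see that $J\varphi$ depends only on the values of $\varphi$ at the cuts. If $\varphi$ itself has the form $u\cdot\gamma$, the same calculation shows that the entries of $J\varphi$ are nonzero multiples of the jumps of $\varphi'$. Therefore $J\varphi=0$ exactly when $\varphi$ agrees with a sinusoid at the cuts.

By item 1, the kernel of $J$ on $\cS(m)$ consists of the sinusoids, so $\dim C(m,z)=k$. The vectors $v_\ell$ of a portrait are then a basis, which varies continuously with the portrait and with $z$. Finally, the description of $\ker J$ shows that $v_\ell\in C(m,z)$ if and only if $\varphi_\ell$ exists.
\end{proof}

The operator $J$ is a version of the usual passage from momentum space to momentum twistor space \cite{ACC}.

\begin{prop}\label{prop:into}
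For every major $m$ and spinor configuration $z$ we have $C(m,z)\in\cW_z$.
\end{prop}

\begin{proof}
By continuity and density, we may assume that $m$ has $2k$ distinct endpoints $0<s_1<\dots<s_{2k}<d$, none of which is a cut.

Let $A$ be the $k\times2k$ matrix whose row for the leaf $s<t$ has entry $1$ at $s$, entry $(-1)^{t-s-1}$ at $t$, and zeros elsewhere. A nonzero maximal minor of $A$ selects one end of each leaf. The interval $[s,t)$ is a union of $t-s$ regions, so exactly $t-s-1$ other leaves lie inside it. Moving the selection from $s$ to $t$ therefore passes $t-s-1$ selected columns and leaves the minor unchanged. So all nonzero maximal minors of $A$ have the same sign.

For the moment, treat $e_{n+1}$ as an independent basis vector. Insert $\gamma(s_1),\dots,\gamma(s_{2k})$ one at a time into the list $e_1,\dots,e_{n+1}$, in the order of the circle. Each new vector is a nonnegative combination of its two neighbours, so each insertion is given by a nonnegative bidiagonal matrix. Hence the matrix $\Gamma$ with rows $\gamma(s_j)$ is totally nonnegative. By the Cauchy--Binet formula, the nonzero maximal minors of $A\Gamma$ have one sign. Setting $e_{n+1}=(-1)^{k-1}e_1$ preserves this property, so $C(m,z)\in\Gr$.

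The two ends of a leaf lie in different arcs, because arcs have length less than $1$. The leaves thus define a noncrossing multiset $\cQ$ of $k$ sides and diagonals, and each $v_\ell$ is supported on the corresponding propagator. Every basis of $C(m,z)$ is a transversal of $\cQ$, and Lemma~\ref{lem:replace} applies.
\end{proof}

\subsection{Every nondegenerate point comes from a major}\label{sec:onto}

To reverse the construction we must attach spinors to a plane $C$. We use the $m=2$ amplituhedron map, in the form given in \cite{KW,ATT}, with external data on a rational normal curve as in the twistor string \cite{RSV}. The data are allowed to move along the curve. This will later let us move the cuts freely.

By a \emph{form} we mean a real homogeneous polynomial of degree $d$ in $\cos\pi x$ and $\sin\pi x$. A nonzero form has at most $d$ zeros in $[0,1)$, counted with multiplicity. Let $\cB$ be the set of two-dimensional spaces of forms in which every nonzero member has $d$ distinct zeros in $[0,1)$. This is an open subset of a Grassmannian.

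No nonzero member of such a pencil has a double zero, so the Wronskian of a basis never vanishes. There is a unique basis $f,g$ for which $h=f+\ii g$ satisfies $h(0)=1$ and $h'(0)=\ii$. We identify the pencil with $h$. The function $\vartheta_h=\frac1\pi\arg h$ is then an increasing homeomorphism $[0,1]\to[0,d]$.

\begin{lem}\label{lem:ball}
The space $\cB$ is homeomorphic to $\R^{2k}$.
\end{lem}

\begin{proof}
Take as coordinates the zeros $0<y_1<\dots<y_k<1$ of $g$ and the positive numbers $(-1)^jf(y_j)$. Any such data, together with the normalization at $0$, determine $g$ and $f$ by interpolation. The resulting pencil is in $\cB$, because $f+cg$ alternates in sign at $0,y_1,\dots,y_k,1$ for every $c\in\R$.
\end{proof}

Let $\cX\cong\R^{n-1}$ be the set of sequences $0=x_1<\dots<x_n<x_{n+1}=1$.

\begin{lem}\label{lem:pencil}
Let $C\in\Gr^\circ$ and $x\in\cX$. The forms $u$ with $(u(x_1),\dots,u(x_n))\in C^\perp$ make up a pencil $h\in\cB$, and the sequence $\theta_a=\vartheta_h(x_a)$ lies in $\Theta$.
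\end{lem}

\begin{proof}
Let $Z_a=(\cos^{d-j}\pi x_a\,\sin^j\pi x_a)_{j=0}^d$, and let $Z$ be the matrix with rows $Z_1,\dots,Z_n$. The determinant of $d+1$ of the vectors $Z_a$, in order, is $\prod_{a<b}\sin\pi(x_b-x_a)$. Hence, for $1\leq a\leq n$,
\[
\det(CZ,Z_a,Z_{a+1})=\sum_I\Delta_I(C)\det(Z_I,Z_a,Z_{a+1})
\]
is a positive combination of the $\Delta_I(C)$ with $I$ disjoint from edge $a$. It is positive because $C$ is nondegenerate. Thus $CZ$ has rank $k$, and the forms in question make up a pencil. For a basis $f,g$ of this pencil, the numbers $f(x_a)g(x_{a+1})-g(x_a)f(x_{a+1})$ are a fixed nonzero multiple of the determinants above. We may take them to be positive.

The arguments of the numbers $(f+\ii g)(x_a)$ therefore increase in steps lying in $(0,\pi)$. Their total increase is $w\pi$, where $w\equiv d\pmod 2$. For a generic member $u$, the sequence $u(x_1),\dots,u(x_{n+1})$ has exactly $w$ sign changes. By a theorem of Gantmacher and Krein (see \cite{Karp1}), a vector of $C^\perp$ with no zero entry has at least $k$ sign changes. So $w\geq k$, and parity gives $w\geq d$.

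Every nonzero member has a zero in at least $w$ of the intervals $[x_a,x_{a+1})$. Hence $w=d$, the pencil is in $\cB$, and no nonzero member has two zeros in one such interval. Nor does one vanish at both $x_a$ and $x_{a+1}$. This says that $\theta_{a+1}-\theta_a<1$.
\end{proof}

We obtain a continuous map
\[
\Pi\colon\Gr^\circ\times\cX\to\cB\times\Theta,\qquad(C,x)\mapsto(h,\theta).
\]
Conversely, any pair $(h,\theta)$ determines $x_a=\vartheta_h^{-1}(\theta_a)$ and a spinor configuration $z_a=h(x_a)$ with angles $\theta$. With this notation,
\begin{equation}\label{eq:fibre}
\Pi^{-1}(h,\theta)=\{C\in\Gr: C\perp z\}\times\{x\}.
\end{equation}
In particular $\Pi$ is proper. By Proposition~\ref{prop:into} we also have a continuous map
\[
\Psi\colon\cB\times\Theta\times\PM(d)\to\cW^\circ\times\cX,\qquad(h,\theta,m)\mapsto(C(m,z),x).
\]
The composite $\Pi\circ\Psi$ is the projection that forgets $m$.

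\begin{prop}\label{prop:onto}
The map $\Psi$ is a proper surjection.
\end{prop}

\begin{proof}
Since $\PM(d)$ is compact, $\Pi\circ\Psi$ is proper, and hence so is $\Psi$. Its image is therefore closed. It suffices to show that the image contains $\Sigma(W)\times\cX$ for each admissible $W=(\cP,[n])$.

Given $\theta$, say that a major has \emph{type $W$} if it has $2k$ distinct endpoints, none at a cut, and its leaves join the arcs $i$ and $j$ for $(i,j)\in\cP$. We then write $v_p$ for the vector of the leaf corresponding to $p\in\cP$. Let $\Omega$ be the set of points of $\Sigma(W)\times\cX$ of the form $\Psi(h,\theta,m)$ with $m$ of type $W$. We show that $\Omega$ is open, nonempty and closed in the connected space $\Sigma(W)\times\cX$.

\emph{A perturbation.} Let $m$ have type $W$. Move $x$ slightly to $x'$, and move each $v_p$ slightly to $v'_p\in\R^{V(p)}$. Let $C'$ be the span of the $v'_p$. The conclusions of Lemma~\ref{lem:pencil} are open conditions, so $(C',x')$ determines $h'$, $\theta'$, $z'$ and a curve $\tilde\gamma$, all close to the original ones, with $C'\perp z'$.

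For $p=(i,j)$ with leaf $s<t$, split $v'_p$ into its parts on the edges $i$ and $j$. After rescaling $v'_p$, the part close to $\gamma(s)$ has product $e^{\ii\pi s'}$ with $z'$, for some $s'$ near $s$. The other part has product $-e^{\ii\pi s'}$. By the uniqueness property of $\tilde\gamma$,
\[
v'_p=\tilde\gamma(s')-(-1)^{t-s}\tilde\gamma(s'+t-s).
\]
Hence $C'=C(m',z')$ for a major $m'$ of type $W$. In particular $C'\in\Gr$.

\emph{$\Omega$ is open.} By Lemma~\ref{lem:short}, the lines $C\cap\R^{V(p)}$ vary continuously with $C\in\Sigma(W)$. So the perturbation covers a neighbourhood of each point of $\Omega$.

\emph{$\Omega$ is nonempty.} Draw $\tau(W)$ on a convex Euclidean polygon. Give an angle $\alpha$ of a face with $r$ sides the weight $\alpha/((r-2)\pi)$. The weights in each face sum to $1$, and the weights at each corner of the $n$-gon sum to less than $1$. Lay the weights end to end, in the order met when going around the polygon. The sides of the polygon then mark a sequence $\theta\in\Theta$. The two ends of a diagonal mark points whose difference is the number of faces on one side of it. This gives a major of type $W$. Take any $h\in\cB$ and perturb the $v_p$ generically. The bases of the resulting plane are exactly the transversals of $W$, so we reach a point of $\Omega$.

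\emph{$\Omega$ is closed.} Let a sequence in $\Omega$ converge to $(C,x)\in\Sigma(W)\times\cX$. Along a subsequence the portraits converge to a portrait of some $m$, and $C=C(m,z)$. The limiting vectors $v_p\in\R^{V(p)}$ form a basis of $C$. No endpoint of $m$ is a cut, since otherwise some $v_p$ would have at most three nonzero entries.

Suppose that two endpoints coincide. Then this happens for two propagators $p=(i,j)$ and $p'=(i,l)$ that are consecutive at the corner $i$, and hence are sides of one face $F$ of $\tau(W)$. Their other ends are joined by a leaf of $m$. Its vector $v=\pm v_p\pm v_{p'}$ is a nonzero element of $C$ supported on $V(q)$, where $q=(j,l)$. If $F$ is not a triangle, this contradicts item 3 of Lemma~\ref{lem:short}. If $q$ is a side of the $n$-gon, it contradicts item 1. In the remaining case $q\in\cP$, and item 2 makes $v$ a multiple of $v_q$, contradicting the independence of $v_p,v_{p'},v_q$. So $m$ has type $W$.
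\end{proof}

\subsection{Majors with the same plane}\label{sec:slice}

Fix a spinor configuration $z$ with angles $\theta$. Suppose that the majors $m_0,\dots,m_p$ are not all equal but have the same plane $C(m_j,z)$. By Lemma~\ref{lem:linear}, each leaf $\ell$ of each $m_j$ determines a unique $\varphi_\ell\in\cS(m_0)$ that agrees with $\psi_\ell$ at the cuts.

\begin{dfn}
The \emph{agreement set} is
\[
A=\{y\in\T:\varphi_\ell(y)=\psi_\ell(y)\text{ for every leaf $\ell$ of every }m_j\}.
\]
The components of $\T\setminus A$ are its \emph{gaps}.
\end{dfn}

The set $A$ contains the cuts. It is a finite union of points and closed intervals, since the functions involved are piecewise sinusoids. Some $m_j$ has a leaf $\ell$ that is not a leaf of $m_0$. For this leaf $\psi_\ell\notin\cS(m_0)$, so there is at least one gap. Both main theorems rest on the following estimate.

\begin{lem}\label{lem:key}
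If the agreement set has $N$ gaps, then their total length is at least $N/2$.
\end{lem}

\begin{proof}
Call a region of $m_0$ \emph{exceptional} if, for some $\ell$, the sinusoid that equals $\varphi_\ell$ on this region is neither $0$ nor $g_\ell$. Suppose there are $b$ exceptional regions, and let $E$ be their union. At every point $\psi_\ell$ equals $0$ or $g_\ell$, so $A\cap E$ is finite. The gaps therefore have total length at least $b$, and it remains to prove $N\leq2b$.

First, every gap $(\alpha,\beta)$ meets $E$. Suppose not, and fix $\ell$. At each point of $[\alpha,\beta]$, both $\varphi_\ell$ and $\psi_\ell$ equal $0$ or $g_\ell$. By continuity they can switch between these alternatives only at a zero of $g_\ell$. There is at most one such zero, because $\beta-\alpha<1$. The two functions agree at $\alpha$ and at $\beta$, so they agree on all of $[\alpha,\beta]$. As $\ell$ was arbitrary, this is a contradiction.

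Assign to each gap the point $y=\inf((\alpha,\beta)\cap E)$. It lies in $[\alpha,\beta)$, so different gaps receive different points. It also lies in $E$, since $E$ is a finite union of half-open arcs that are closed on the left. Suppose $y$ lies in the exceptional region $R$. Fix a leaf $\ell$ witnessing that $R$ is exceptional, and let $\sigma$ be the sinusoid of $\varphi_\ell$ on $R$.

We claim that $\sigma(y)\in\{0,g_\ell(y)\}$. If $y=\alpha$, this holds because $\varphi_\ell(y)=\psi_\ell(y)$. If $y>\alpha$, the points just before $y$ lie outside $E$, and it holds by continuity of $\varphi_\ell$. Thus $y$ is a zero of one of the nonzero sinusoids $\sigma$ and $\sigma-g_\ell$. Each of these has exactly one zero in $R$, because $R$ maps bijectively onto $\R/\Z$. So each exceptional region receives at most two points.
\end{proof}

\begin{thm}\label{thm:slice}
Let $z$ be a spinor configuration with angles $\theta$. Then $m\mapsto C(m,z)$ is a continuous surjection $\PM(k+1)\to\cW_z$. If $\theta_{a+1}-\theta_a<\frac12$ for all $a$, it is a homeomorphism, and $\cW_z$ is a $K(B_{k+1},1)$. Such angles exist exactly when $n\geq2k+3$.
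\end{thm}

\begin{proof}
Rescaling the coordinates of $\R^n$ by positive numbers preserves $\cW$ and is compatible with the definition of $C(m,z)$. So we may assume that $z$ comes from a pair $(h,\theta)$. Surjectivity then follows from Proposition~\ref{prop:onto} and \eqref{eq:fibre}. If two different majors have the same plane, Lemma~\ref{lem:key} gives a gap of length at least $\frac12$, and this gap lies inside an arc. Under the stated hypothesis the map is therefore a continuous bijection of compact Hausdorff spaces. Now apply Theorem~\ref{thm:thurston}. The last sentence holds because the $n$ arcs have total length $k+1$.
\end{proof}

\begin{rmk}
Both kinds of spurious pole described in \cite{HS} are visible in $\PM(d)$. When the end of a propagator reaches a vertex, a leaf passes through a cut. When two ends meet on an edge, two leaves merge into a triangle, which can be resolved in three ways as in Example~\ref{eg:pm3}.
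\end{rmk}

\section{The braid group and the global topology}\label{sec:global}

When some arcs are long, $\Psi$ need not be injective. In this section we show that for $n\geq2k+3$ it is nevertheless an isomorphism on compactly supported cohomology. We then read off the consequences.

\subsection{The homotopy type}\label{sec:descent}

The idea is that a coincidence between majors persists while the cuts slide inside the agreement set. When there are enough cuts, the space of their positions has no compactly supported cohomology.

\begin{lem}\label{lem:slide}
Let $n\geq2d+1$. Let $A\subsetneq\T$ be a closed set containing $0$, whose complement has $N<\infty$ components of total length at least $N/2$. Then $\Theta_A=\{\theta\in\Theta:\text{all cuts lie in }A\}$ has $H_c^*=0$.
\end{lem}

\begin{proof}
The preimage of $A$ in $[0,d]$ consists of $N+1$ disjoint closed intervals, some of which may be points. Call their lengths $L_0,\dots,L_N$. Since $N/2\leq d$,
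\[
\sum_j(L_j+1)\leq(d-N/2)+N+1\leq2d+1<n+1.
\]
The numbers $n_j$ of the points $\theta_1,\dots,\theta_{n+1}$ in these intervals are locally constant on $\Theta_A$, so we may fix them. Choose $j$ with $n_j>L_j+1$, and let $[\alpha,\beta]$ be the $j$th interval. Consider the map that forgets the points in this interval. It suffices to show that each nonempty fibre has $H_c^*=0$.

Write $y_1<\dots<y_{n_j}$ for the forgotten points. As $n_j\geq2$, we have $\alpha<\beta$. The fibre is defined by $y_1\geq\alpha$ and $y_{n_j}\leq\beta$, together with the strict linear inequalities $0<\theta_{a+1}-\theta_a<1$. If $j=0$ or $j=N$, one of the two weak inequalities is replaced by an equality. The other remains, because $N\geq1$.

The equally spaced configuration with $y_1=\alpha$ and $y_{n_j}=\beta$ lies in the fibre. Indeed, its spacing is $L_j/(n_j-1)<1$, and moving $y_1$ and $y_{n_j}$ outwards only shortens the two adjacent arcs. So the fibre is the intersection of a cone $[0,\infty)^c\times\R^{n_j-2}$, where $c\in\{1,2\}$, with an open convex neighbourhood of its apex. Radial rescaling makes it homeomorphic to the cone, which has $H_c^*=0$.
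\end{proof}

\begin{prop}\label{prop:iso}
If $n\geq2k+3$, then $\Psi$ induces an isomorphism on $H_c^*$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:descent}, using Proposition~\ref{prop:onto}. The complement of the diagonal in the $(p+1)$-fold fibre product consists of the tuples $(h,\theta,m_0,\dots,m_p)$ in which the $m_j$ are not all equal but have the same plane. Project such a tuple to $(h,m_0,\dots,m_p)$. It suffices to show that each fibre $\Theta'\subseteq\Theta$ of this projection has $H_c^*=0$.

For $\theta\in\Theta'$, consider the functions $\varphi_\ell\in\cS(m_0)$ of Subsection~\ref{sec:slice}. Each is the unique solution of a linear system whose matrix is injective and whose coefficients are continuous in $\theta$. So $\theta\mapsto(\varphi_\ell)_\ell$ is a continuous map from $\Theta'$ to a finite-dimensional vector space.

Fix a value of this map, and let $A$ be its agreement set. By items 1 and 3 of Lemma~\ref{lem:linear}, a sequence $\theta\in\Theta$ belongs to $\Theta'$ and has this value exactly when all its cuts lie in $A$. Thus the fibre over this value is $\Theta_A$. It has $H_c^*=0$ by Lemmas~\ref{lem:key} and~\ref{lem:slide}. Hence $H_c^*(\Theta')=0$.
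\end{proof}

We now obtain the main result of the paper. As usual, $X_+$ denotes $X$ with a disjoint base point.

\begin{thm}\label{thm:main}
For all $k\geq1$ and $n\geq2k+3$ there is a homotopy equivalence
\[
\cW(k,n)\big/\big(\cW(k,n)\cap\cD\big)\ \simeq\ S^{2k}\wedge K(B_{k+1},1)_+.
\]
\end{thm}

\begin{proof}
Let $X$ be the left hand side, which is the one-point compactification of $\cW^\circ$. Let $Y=S^{2k}\wedge\PM(d)_+$, a finite complex of dimension $3k$. Recall that $\cB\cong\R^{2k}$ and $\Theta\cong\cX\cong\R^{n-1}$. On one-point compactifications, $\Psi$ therefore gives a map
\[
S^{n-1}\wedge Y\longrightarrow S^{n-1}\wedge X.
\]
By Proposition~\ref{prop:iso} it is a cohomology isomorphism of finite complexes, and hence a homology isomorphism.

Next, $X$ is simply connected. For $k=1$ this is Example~\ref{eg:k1}. In general, a nondegenerate plane contains no coordinate vector, so every row of its reduced echelon form has a nonzero entry besides the pivot. Rescaling the pivot columns shows that its cell has dimension at least $k$. So for $k\geq2$ the complex $X$ has one vertex and no edges.

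The reduced homology of $X$ vanishes below degree $2k$, as that of $Y$ does. By the Hurewicz theorem, $X$ is $(2k-1)$-connected. Since $\dim Y=3k\leq4k-1$, the Freudenthal suspension theorem shows that our map is homotopic to the $(n-1)$-fold suspension of a map $Y\to X$. This map is a homology isomorphism of simply connected complexes, so it is a homotopy equivalence. Theorem~\ref{thm:thurston} finishes the proof.
\end{proof}

\subsection{Homology and cancellation of boundaries}\label{sec:conseq}

The homology of the braid groups is classical. For $d\geq2$, the group $H_j(B_d;\Z)$ is $\Z$ for $j=0,1$ and is finite for $j\geq2$ \cite{Arnold}. For a prime $p$, the algebra $\bigoplus_dH_*(B_d;\mathbb{F}_p)$ is free graded-commutative, and polynomial if $p=2$ \cite{Fuks,Cohen}. Listed by number of strands and degree, its generators are $(1,0)$, the classes $(2p^r,2p^r-1)$ for $r\geq0$, and, if $p$ is odd, the classes $(2p^r,2p^r-2)$ for $r\geq1$.

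Orient the distinct cells $\Sigma(W)$ arbitrarily. A \emph{cancelling weighting} is a nonzero linear combination of them whose cellular boundary is supported in $\cD$.

\begin{cor}\label{cor:homology}
Let $n\geq2k+3$. With any constant coefficients,
\[
H_j(\cW,\cW\cap\cD)\cong H_{j-2k}(B_{k+1}).
\]
In particular, the following hold.
\begin{enumerate}
\item The integral relative homology is $0$ for $j<2k$, is $\Z$ for $j=2k$ and $j=2k+1$, and is finite otherwise. It has $p$-torsion if and only if $2p\leq k+1$.
\item For $k\geq2$ there is no cancelling weighting over $\Z$, and $H_{3k}(\cW;\Z)=0$.
\item A cancelling weighting over $\mathbb{F}_p$ exists if and only if $k+1=2p^r$ for some $r\geq0$. It is then unique up to a scalar.
\end{enumerate}
\end{cor}

\begin{proof}
The isomorphism is immediate from Theorem~\ref{thm:main}. There is $p$-torsion exactly when $H_*(B_d;\mathbb{F}_p)$ has a class of degree at least $2$. By the list of generators, this happens exactly when $d\geq2p$.

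The cells $\Sigma(W)$ are the cells of $\cW$ of top dimension $3k$. So cancelling weightings are the nonzero elements of $H_{3k}(\cW,\cW\cap\cD)\cong H_{d-1}(B_d)$. Over $\Z$ this group is free, being a group of cycles, and it is finite for $k\geq2$. It therefore vanishes, as does its subgroup $H_{3k}(\cW;\Z)$. Over $\mathbb{F}_p$, every generator has more strands than its degree. So a monomial of degree $d-1$ on $d\geq2$ strands must be a single generator $(2p^r,2p^r-1)$.
\end{proof}

Item 2 is an analogue, for the positroid cells themselves, of the obstructions studied in \cite{HS,AM1}. We can also restate the result without a quotient, by adjoining all the degenerate cells.

\begin{prop}\label{prop:union}
If $n\geq2k+3$, then $\widetilde H^j(\cW\cup\cD;\Z)\cong\widetilde H^{j-2k}(B_{k+1};\Z)$ for all $j$.
\end{prop}

\begin{proof}
We first show that the fibres \eqref{eq:fibre} are contractible, by adapting the flow of \cite{GKL1}. They are nonempty by Proposition~\ref{prop:into}. Put $c_a=1/\operatorname{Im}(\bar z_az_{a+1})>0$. Let $Q$ be a real symmetric $n\times n$ matrix whose nonzero entries above the diagonal are $Q_{a,a+1}=c_a$ and $Q_{1,n}=(-1)^{k-1}c_n$. The number $c_{a-1}z_{a-1}+c_az_{a+1}$ is a real multiple of $z_a$, with the same sign convention at $a=1$. So we can choose the diagonal of $Q$ to make $Qz=0$.

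On $\bigwedge^k\R^n$, the derivation induced by $Q$ is an irreducible symmetric matrix with nonnegative off-diagonal entries. By the Perron--Frobenius theorem, the flow $\exp(\tau Q)$, $\tau\geq0$, preserves $\Gr$ and converges uniformly on it to a single point. It also preserves the condition $C\perp z$, so it contracts the fibre.

Thus $\Pi$ induces an isomorphism on $H_c^*$. So does $\Psi$, and $\Pi\circ\Psi$ is the projection. It follows that the restriction $H_c^j(\Gr^\circ)\to H_c^j(\cW^\circ)$ is injective for all $j$, with cokernel $\widetilde H^{j-2k}(\PM(d))$. By the long exact sequence, this cokernel is
\[
H_c^{j+1}(\Gr^\circ\setminus\cW^\circ)=H^{j+1}(\Gr,\cW\cup\cD).
\]
Since $\Gr$ is contractible, the last group is $\widetilde H^j(\cW\cup\cD)$.
\end{proof}

For two propagators, the adjoined cells make no difference.

\begin{cor}\label{cor:k2}
For every $n\geq7$, the complex $\cW(2,n)$ has the integral homology of $S^5$.
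\end{cor}

\begin{proof}
The group $B_3$ has the homology of a circle. By Proposition~\ref{prop:union}, it is enough to prove $H_c^*(\cD\setminus\cW)=0$.

Let $C\in\cD\setminus\cW$. If $C$ were spanned by two vectors supported on edges, Lemma~\ref{lem:replace} applied to a doubled propagator would give $C\in\cW$. So $C$ has a unique such vector $v$, up to scale. Its support $U$ is $\{i\}$ or $\{i,i+1\}$. Write $C=\operatorname{span}(v,w)$ with $w_i=0$, and let $U'\neq\emptyset$ be the support of $w$ outside $\{i,i+1\}$.

The bases of $C$ are the pairs with one element in $U$ and one in $U'$, together with $\{i,i+1\}$ if $w_{i+1}\neq0$. Changing $w_{i+1}$ affects only this last minor. So there are two cells with given $(U,U')$, and their union $X(U,U')$ is the product of the smaller cell with $[0,\infty)$. In particular $H_c^*(X(U,U'))=0$.

We claim that if the smaller cell lies in the closure of the cell of a diagram $\{p,q\}$, then the larger cell lies in $\cW$. This is clear if $\{i,i+1\}$ is a transversal of $\{p,q\}$. Otherwise we may assume $i\in V(p)$ and $i+1\notin V(q)$, and there are two cases.
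\begin{itemize}
\item If $i\notin V(q)$, then $U'\subseteq V(q)$. Writing $q=(j,l)$, take $\cQ=\{(i,j),(i,l)\}$.
\item If $i\in V(q)$, then also $i+1\notin V(p)$, so $U=\{i\}$. After possibly exchanging them, $p=(i-1,j)$ and $q=(i-1,l)$ with $i-1,i,j,l$ in cyclic order. Take $\cQ=\{(i,j),q\}$.
\end{itemize}
In both cases $\cQ$ is noncrossing and every basis of the larger cell is a transversal of $\cQ$. Lemma~\ref{lem:replace} proves the claim.

Hence $\cD\setminus\cW$ is a disjoint union of sets $X(U,U')$. In a limit within $\cD\setminus\cW$, the set $U$ can only shrink, and if $U$ is unchanged then $U'$ can only shrink. So $\cD\setminus\cW$ has a finite filtration by closed subsets whose successive differences have $H_c^*=0$.
\end{proof}

\begin{rmk}\label{rmk:lefschetz}
The complex $\cW(k,n)$ is not contractible for any $k\geq1$ and $n\geq k+4$. The signed cyclic shift preserves $\cW$, and its only fixed point in $\Gr$ is totally positive \cite{Karp2}. Every nonzero vector in that plane has at least $n-k+1\geq5$ nonzero entries, so the plane is not in $\cW$. By the Lefschetz fixed point theorem, $\cW$ has nonzero reduced rational homology.
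\end{rmk}

\section{Conclusion}

We have shown that the propagators of a Wilson loop diagram are the leaves of a primitive major. For $n\geq2k+3$ this identifies slices of $\cW(k,n)$ with a classifying space of the braid group, and it determines the homotopy type of $\cW(k,n)$ modulo its degenerate cells.

Two questions remain. The first is the range $k+4\leq n\leq2k+2$, where $\Psi$ is still a proper surjection but the count in Lemma~\ref{lem:slide} fails. The second is the topology of the degenerate part $\cW\cap\cD$ for $k\geq3$, which is needed to pass from Theorem~\ref{thm:main} to the homology of $\cW(k,n)$ itself. The generalized diagrams of \cite{ADY} may be the right language for it.

\end{document}
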